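\documentclass[a4paper,11pt,oneside]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage[hidelinks,bookmarksnumbered]{hyperref}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\E}{\mathcal E}
\newcommand{\CC}{\mathscr C}
\newcommand{\db}{\bar\partial}
\newcommand{\id}{\operatorname{id}}

\title{\textsc{Self-adjoint contraction operators and derived invariance of holomorphic two-forms}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
To a derived equivalence $D^b(X)\to D^b(Y)$ of smooth projective complex
varieties and an ample class $h$ on $X$, Abuaf attaches a homomorphism of
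graded algebras $H^\bullet(Y,\OO_Y)\to H^\bullet(X,\OO_X)$. He shows that it
is bijective in degrees one and two, so that $h^{2,0}$ is a derived invariant.
We give a short proof of this theorem. If $\beta$ lies in the kernel, a
pointwise sign computation shows that cup product by $\beta+\bar\beta$
becomes a self-adjoint operator on the harmonic forms of $X$. This operator is
nilpotent, so it is zero. We use neither the hard Lefschetz theorem nor the
Hodge-Riemann relations.

We also shorten the proof of Abuaf's application to the homological motives of
stably holomorphically symplectic varieties, where we replace the
Looijenga-Lunts-Verbitsky algebra by the completion of a square.
\end{abstract}

\section{Introduction}

Let $\Phi:D^b(X)\to D^b(Y)$ be an equivalence between the bounded derived
categories of two smooth projective complex varieties. The Hodge numbers of $X$
and $Y$ are expected to agree, although Hochschild homology only controls their
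sums along the columns of the Hodge diamond. Popa and Schnell proved the
equality for $h^{1,0}$ \cite{PS11}. All the numbers $h^{0,q}$ agree in
dimension at most four \cite{Abu17} and for varieties of maximal Albanese
dimension \cite{CP19}, and further Hodge numbers are recovered from signatures
in \cite{Abu26a}.

The case of $h^{2,0}$ in arbitrary dimension was settled by Abuaf in
\cite{Abu26b}, by means of the following map. Let
$F:H^\bullet(X,\C)\to H^\bullet(Y,\C)$ be the cohomological transform of
$\Phi$ and let $h$ be a K\"ahler class on $X$. For $z\in\C$ and
$\beta\in H^\bullet(Y,\OO_Y)$, set
\[
 \Theta^\bullet_{F,z}(\beta)=e^{-zh}\cup F^{-1}\bigl(\beta\cup F(e^{zh})\bigr).
\]
Our purpose is to give a simpler proof of his main result
\cite[Theorem~1]{Abu26b}.

\begin{theo}[Abuaf]\label{thm:twoforms}
For every equivalence $\Phi$ and every K\"ahler class $h$ on $X$, in
particular for the first Chern class of any ample line bundle, the map
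$\Theta^\bullet_{F,i}$ is a unital homomorphism of graded algebras
$H^\bullet(Y,\OO_Y)\to H^\bullet(X,\OO_X)$ which is bijective in degrees one
and two. Hence $h^{1,0}(X)=h^{1,0}(Y)$ and $h^{2,0}(X)=h^{2,0}(Y)$.
\end{theo}

Write $m_\beta$ for cup product by $\beta$ and put $D=F^{-1}m_\beta F$. The
problem is to deduce $D=0$ from $D(e^{ih})=0$. In degree two, the proof in
\cite{Abu26b} splits $D$ into its three Hodge components. It computes their
commutators with the Lefschetz operator, and their transposes by hard
Lefschetz. It then derives orthogonality relations in $H^{0,2}(X)$, turns two
of the components into primitive classes on $X\times X$, and applies the
Hodge-Riemann relations there to the terms of
$\operatorname{Tr}(D\overline D)$.

We show instead that $\overline D$ is the adjoint of $D$ for the $L^2$ product
on harmonic forms. Then $D+\overline D=F^{-1}m_{\beta+\bar\beta}F$ is both
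self-adjoint and nilpotent, and therefore vanishes. To find the adjoint, we
represent $D$ by an operator on differential forms, a polynomial in the
$d\bar z_j\wedge$ and the contractions $\iota_{\partial/\partial z_j}$, and we
rewrite it in terms of the sums and differences
\[
 d\bar z_j\wedge{}\pm\iota_{\partial/\partial z_j}.
\]
In coordinates that are unitary for a K\"ahler form $\omega$, the sums kill
$e^{i\omega}$, the differences kill $e^{-i\omega}$, and the adjoint of every
monomial is its conjugate up to an evident sign. It only remains to choose a
representative in which the monomials with the wrong sign do not occur. The
whole argument is contained in Lemma~\ref{lem:pointwise} and
Proposition~\ref{prop:adjoint}, and its only analytic ingredient is the Hodge
theorem on $X$.

\medskip

The same description of $D$ also simplifies the application given in
\cite[Theorem~2]{Abu26b}. Following that paper, we say that $X$ is
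\emph{stably holomorphically symplectic} when $X\times Z$ carries a holomorphic
symplectic form for some smooth projective variety $Z$.

\begin{theo}[Abuaf]\label{thm:motives}
If $X$ is stably holomorphically symplectic, then so is every smooth projective
derived partner $Y$, and the rational homological motives of $X$ and $Y$ are
isomorphic as unital algebra objects. In particular, there is an isomorphism of
graded algebras $H^\bullet(X,\Q)\simeq H^\bullet(Y,\Q)$ respecting the Hodge
structures, and all the Hodge numbers of $X$ and $Y$ agree.
\end{theo}

The statement on Hodge structures was obtained earlier by Taelman for
hyperk\"ahler varieties \cite{Tae23} and by Leijnse for many other holomorphic
symplectic varieties \cite{Lei26}. The statement on motives was obtained by
Maulik, Shen and Yin for varieties of $K3^{[n]}$-type \cite{MSY26}. The proof in
\cite{Abu26b} first compares the Hodge numbers by a rank computation, and then
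normalizes $F$ using the structure and the derived invariance of the
Looijenga-Lunts-Verbitsky algebra. We need neither step. By completing a square,
we normalize $F$ so that it intertwines the contractions by two nondegenerate
bivectors. It then preserves their monodromy filtrations, which makes it
triangular with respect to the degree.

\medskip

Section~\ref{subsec:model} recalls the standard facts on $F$ and constructs
$\Theta^\bullet_{F,z}$. Section~\ref{subsec:adjoints} computes the adjoints, and
Section~\ref{subsec:injectivity} concludes the proof of
Theorem~\ref{thm:twoforms}. Theorem~\ref{thm:motives} is deduced from it in
Section~\ref{sec:motives}.

\bigskip

\noindent\textbf{Attribution.}
No result of \cite{Abu26b} is assumed, but several of its ideas are kept: the
map $\Theta^\bullet_{F,z}$, the value $z=i$, and the use of nilpotence and of
the relation $D\overline D=\overline DD$. The steps of
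Section~\ref{sec:motives} that follow that paper are indicated there. The
splitting into sums and differences is the standard one in generalized K\"ahler
geometry; see \cite{Gua04} and, for K\"ahler manifolds, \cite{Mic80}. For a
Kodaira-Spencer class preserving the polarization, the equality
$D^*=\overline D$ is familiar from the theory of polarized variations of Hodge
structure.

\section{Contraction operators and derived invariance of two-forms}
\label{sec:twoforms}

Varieties are smooth, projective and connected. We identify $H^\bullet(X,\C)$
with Dolbeault cohomology, so that $H^q(X,\OO_X)=H^{0,q}(X)$. The conjugate of
an operator $T$ is defined by $\overline T(x)=\overline{T(\bar x)}$. Inside a
composition of operators, $e^b$ stands for multiplication by $e^b$.

\subsection{The Dolbeault model and the graded homomorphism}
\label{subsec:model}

In local holomorphic coordinates on $X$, consider the operators
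\[
 \varepsilon_j=d\bar z_j\wedge{}\qquad\text{and}\qquad
 \iota_j=\iota_{\partial/\partial z_j}
\]
on smooth complex differential forms. Any two of them anticommute. Let $\E^k$ be
the space of operators which are locally homogeneous polynomials of degree $k$
in the $\varepsilon_j$ and $\iota_j$, with smooth coefficients. Thus
$\E^k=\bigoplus_{p+q=k}A^{0,q}(X,\wedge^pT_X)$, and the graded commutator with
$\db=\sum_j\varepsilon_j\,\partial/\partial\bar z_j$ is the Dolbeault
differential $\E^k\to\E^{k+1}$.

An element $\gamma\in\E^k$ with $[\db,\gamma]=0$ induces an endomorphism $D$ of
$H^\bullet(X,\C)$. We say that $\gamma$ \emph{represents} $D$. For every
$\delta\in\E^{k-1}$, the element $\gamma-[\db,\delta]$ also represents $D$. This
is the usual contraction action of $\bigoplus_{p+q=k}H^q(X,\wedge^pT_X)$, and we
denote its image by
\[
 \CC^k_X\subset\operatorname{End}H^\bullet(X,\C).
\]
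It contains $m_a$ for all $a\in H^{0,k}(X)$.

We use the following two standard facts about an equivalence
$\Phi:D^b(X)\to D^b(Y)$ and its cohomological transform $F$, which is the
correspondence given by the Mukai vector of its kernel. They are also the
starting point of \cite{Abu26b}.
\begin{enumerate}
\item[(F1)] One has $\dim X=\dim Y$. The map $F$ is bijective, and $F$ and
$F^{-1}$ are induced by algebraic cycles with rational coefficients. In
particular, $F$ commutes with conjugation and preserves the difference $p-q$ of
the Hodge indices \cite[Propositions~4.1, 5.33 and~5.39]{Huy06}.
\item[(F2)] One has $F\CC^k_XF^{-1}=\CC^k_Y$ for all $k$. This is the derived
invariance of the action of Hochschild cohomology on Hochschild homology, read
through \cite[Theorem~1.4]{CRV12} and \cite[Theorem~1.2]{MS09}; see
\cite[Section~2.2]{Tae23}.
\end{enumerate}

Let $B$ be a closed $(1,1)$-form. Multiplication by $e^B$ commutes with $\db$,
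and the Leibniz rule gives
\begin{equation}\label{eq:conjugation}
 e^{-B}\varepsilon_je^B=\varepsilon_j,\qquad
 e^{-B}\iota_je^B=\iota_j+(\iota_jB)\wedge{}.
\end{equation}
Since $\iota_jB$ has type $(0,1)$, conjugation by $e^B$ preserves $\E^k$. Hence
\begin{equation}\label{eq:stable}
 e^{-b}\,\CC^k_X\,e^b=\CC^k_X\qquad\text{for all }b\in H^{1,1}(X).
\end{equation}

\begin{prop}\label{prop:homomorphism}
For all $z\in\C$, the map $\Theta^\bullet_{F,z}$ is a unital homomorphism of
graded algebras from $H^\bullet(Y,\OO_Y)$ to $H^\bullet(X,\OO_X)$.
\end{prop}
\begin{proof}
For $\beta\in H^{0,k}(Y)$, the operator $T_\beta=e^{-zh}F^{-1}m_\beta Fe^{zh}$
lies in $\CC^k_X$ by (F2) and \eqref{eq:stable}. As the $\iota_j$ kill all forms
of type $(0,q)$, it acts on $H^{0,\bullet}(X)$ as multiplication by
$T_\beta(1)=\Theta^k_{F,z}(\beta)\in H^{0,k}(X)$. The claim follows from
$T_{\beta\cup\beta'}=T_\beta T_{\beta'}$ and $T_1=\id$.
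\end{proof}

\subsection{Adjoints of contraction operators}\label{subsec:adjoints}

Fix a K\"ahler form $\omega$ in the class $h$. For $\gamma\in\E^k$, let
$\gamma^*$ be its pointwise Hermitian adjoint, and put
\[
 \theta_\pm(\gamma)=e^{\mp i\omega}\wedge\gamma(e^{\pm i\omega}).
\]
By \eqref{eq:conjugation}, this is the $(0,k)$-form obtained from $\gamma$ by
substituting $d\bar z_j$ for $\varepsilon_j$ and $\pm i\,\iota_j\omega$ for
$\iota_j$. Since $\db\omega=0$, we have
\begin{equation}\label{eq:chain}
 \theta_\pm([\db,\gamma])=\db\,\theta_\pm(\gamma).
\end{equation}

\begin{lem}\label{lem:pointwise}\leavevmode
\begin{enumerate}
\item[\textup{(a)}] The map
$(\theta_+,\theta_-):\E^1\to A^{0,1}(X)\oplus A^{0,1}(X)$ is bijective.
\item[\textup{(b)}] If $\gamma\in\E^1$ and $\theta_+(\gamma)=0$, then
$\gamma^*=\bar\gamma$.
\item[\textup{(c)}] If $\gamma\in\E^2$ and
$\theta_+(\gamma)=\theta_-(\gamma)=0$, then $\gamma^*=\bar\gamma$.
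\item[\textup{(d)}] Every $\gamma\in\E^2$ satisfies
$\gamma^*(e^{i\omega})=-\bar\gamma(e^{i\omega})$.
\end{enumerate}
\end{lem}
\begin{proof}
All four statements concern bundle maps and can be checked at a point. Choose
coordinates in which $\omega=i\sum_jdz_j\wedge d\bar z_j$ at that point. The
forms $dz_I\wedge d\bar z_J$ are then orthonormal, so
$\varepsilon_j^*=\bar\iota_j$ and $\iota_j^*=\bar\varepsilon_j$. The
anticommuting operators
\[
 u_j=\tfrac12(\varepsilon_j+\iota_j),\qquad
 w_j=\tfrac12(\varepsilon_j-\iota_j)
\]
span the same space as the $\varepsilon_j$ and $\iota_j$, and they satisfy
\begin{equation}\label{eq:signs}
 u_j^*=\bar u_j,\qquad w_j^*=-\bar w_j.
\end{equation}
Since $i\,\iota_j\omega=-d\bar z_j$, the two substitutions are
\[
 \theta_+:\ u_j\mapsto0,\quad w_j\mapsto d\bar z_j,
 \qquad\qquad
 \theta_-:\ u_j\mapsto d\bar z_j,\quad w_j\mapsto0.
\]
This proves (a). In (b), $\gamma$ is a linear combination of the $u_j$, and
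\eqref{eq:signs} applies.

For $\gamma\in\E^2$, write $\gamma=\gamma_{uu}+\gamma_{uw}+\gamma_{ww}$ by
collecting the monomials $u_ju_l$, $u_jw_l$ and $w_jw_l$. Taking adjoints
reverses the order of the two factors, and restoring that order costs a sign.
Thus \eqref{eq:signs} gives
\begin{equation}\label{eq:adjoint}
 \gamma^*=-\overline{\gamma_{uu}}+\overline{\gamma_{uw}}
          -\overline{\gamma_{ww}}.
\end{equation}
The hypotheses of (c) say that $\gamma_{ww}=\gamma_{uu}=0$, so (c) follows.
Finally, for any $\gamma$ we have $\theta_-(\gamma_{uw})=0$, and so
$(\gamma^*+\bar\gamma)(e^{i\omega})=2\,\overline{\gamma_{uw}(e^{-i\omega})}=0$.
This is (d).
\end{proof}

We now identify $H^\bullet(X,\C)$ with the space of harmonic forms, equipped
with the $L^2$ product $\langle-,-\rangle$, and let $P$ be the orthogonal
projection of smooth forms onto it. By Hodge theory on a compact K\"ahler
manifold \cite[Chapter~0, Sections~6 and~7]{GH78}, $P$ commutes with conjugation
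and sends a $\db$-closed form to the harmonic representative of its class, and
the forms $e^{\pm i\omega}$ are harmonic. Consequently, if $\gamma$ represents
$D$, then on harmonic forms
\begin{equation}\label{eq:compression}
 D=P\gamma,\qquad \overline D=P\bar\gamma,\qquad D^*=P\gamma^*.
\end{equation}

\begin{prop}\label{prop:adjoint}
Let $k\in\{1,2\}$ and let $D\in\CC^k_X$ satisfy $D(e^{ih})=0$. If $k=2$, assume
also that $D\overline D=\overline DD$. Then $D^*=\overline D$.
\end{prop}
\begin{proof}
Let $\gamma$ represent $D$. The forms $\theta_\pm(\gamma)$ are $\db$-closed,
with classes $e^{\mp ih}\cup D(e^{\pm ih})$. By \eqref{eq:compression}, it is
enough to find a representative of $D$ to which part (b) or (c) of
Lemma~\ref{lem:pointwise} applies.

If $k=1$, then $\theta_+(\gamma)=\db f$ for a function $f$. By \eqref{eq:chain},
the representative $\gamma-[\db,f]$ is killed by $\theta_+$, and (b) applies.

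If $k=2$, put $x=e^{ih}$. By (d) and \eqref{eq:compression} we have
$\overline Dx=-D^*x$, whence
\[
 \|\overline Dx\|^2=-\langle\overline Dx,D^*x\rangle
   =-\langle D\overline Dx,x\rangle
   =-\langle\overline DDx,x\rangle=0.
\]
Conjugating, we get $D(e^{-ih})=0$. Both forms $\theta_\pm(\gamma)$ are
therefore exact, say $\theta_\pm(\gamma)=\db\xi_\pm$ with
$\xi_\pm\in A^{0,1}(X)$. By (a), there is $\delta\in\E^1$ with
$\theta_\pm(\delta)=\xi_\pm$. By \eqref{eq:chain}, the representative
$\gamma-[\db,\delta]$ is killed by $\theta_+$ and $\theta_-$, and (c) applies.
\end{proof}

\subsection{Injectivity in degrees one and two}\label{subsec:injectivity}

\begin{proof}[Proof of Theorem~\ref{thm:twoforms}]
The first assertion is Proposition~\ref{prop:homomorphism}. Let $k\in\{1,2\}$,
let $\beta\in H^{0,k}(Y)$ satisfy $\Theta^k_{F,i}(\beta)=0$, and put
$D=F^{-1}m_\beta F$. Then $D(e^{ih})=0$, and $D\in\CC^k_X$ by (F2). By (F1) we
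have $\overline D=F^{-1}m_{\bar\beta}F$, which commutes with $D$ when $k=2$.
Proposition~\ref{prop:adjoint} shows that
\[
 D+\overline D=F^{-1}m_{\beta+\bar\beta}F
\]
is self-adjoint. It is also nilpotent, because $\beta+\bar\beta$ has positive
degree. Hence it is zero, and $\beta+\bar\beta=0$. The two summands have
different Hodge types, so $\beta=0$.

Thus $\Theta^k_{F,i}$ is injective and $h^{0,k}(Y)\leq h^{0,k}(X)$. The
equivalence $\Phi^{-1}$ gives the opposite inequality, so $\Theta^k_{F,i}$ is
bijective. Finally, $h^{k,0}=h^{0,k}$.
\end{proof}

\begin{rem}
In degree three, the monomials $u_ju_lw_m$ and $u_jw_lw_m$ all kill
$e^{\pm i\omega}$, but the two kinds acquire opposite signs in the analogue of
\eqref{eq:adjoint}. The argument therefore stops at degree two, as it must in
view of the example in \cite[Remark~2.8]{Abu26b}.
\end{rem}

\section{Homological motives of stably holomorphically symplectic varieties}
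\label{sec:motives}

We first treat holomorphic symplectic varieties, and then apply the result to
$X\times Z$. We write $\iota_\gamma$ for the action on cohomology of a class
$\gamma\in H^q(X,\wedge^pT_X)$. It shifts the cohomological degree by $q-p$. The
plan of twisting $F$ by exponentials and keeping its degree-preserving part is
that of \cite{Abu26b}.

\subsection{Normalization of the transform}\label{subsec:normalization}

Suppose that $X$ has dimension $2d$ and carries a holomorphic symplectic form
$\sigma$, with inverse bivector $\pi$. Let $F$ be the transform of an
equivalence $D^b(X)\to D^b(Y)$, and let $h$ be the class of an ample line bundle
on $X$.

\begin{prop}\label{prop:normalization}
There exist an integer $m$, a rational divisor class $b$ on $Y$, a number
$r\in\Q^*$ and an everywhere nondegenerate holomorphic bivector $\pi'$ on $Y$
such that $G=e^{-b}Fe^{mh}$ satisfies
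\[
 G\iota_\pi G^{-1}=\iota_{\pi'}\qquad\text{and}\qquad G(1)=r.
\]
In particular, $Y$ is holomorphic symplectic.
\end{prop}
\begin{proof}
We find $m$ as in \cite{Abu26b}. Theorem~\ref{thm:twoforms} provides
$\beta\in H^{0,2}(Y)$ with $\Theta^2_{F,i}(\beta)=\bar\sigma$. Then
$\Theta^{2d}_{F,i}(\beta^d)=\bar\sigma^d\neq0$, so
$\beta^d\cup F(e^{ih})\neq0$. Now $F(e^{ih})$ lies in $\bigoplus_pH^{p,p}(Y)$,
and $\beta^d$ kills $H^{p,p}(Y)$ for $p>0$. The degree-zero component of
$F(e^{zh})$, which is a polynomial in $z$, is therefore nonzero at $z=i$. So it
takes a value $r\neq0$ at some integer $m$. Put $F'=Fe^{mh}$.

By (F2) and \eqref{eq:stable}, we can write
\[
 F'\iota_\pi F'^{-1}=\iota_{\pi'}+\iota_\kappa+m_a,\qquad
 \pi'\in H^0(Y,\wedge^2T_Y),\quad\kappa\in H^1(Y,T_Y),\quad a\in H^{0,2}(Y).
\]
Let $\tau$ be the holomorphic volume form on $X$ with $\iota_\pi^d\tau=1$. By
(F1), the class $\tau'=F'(\tau)$ lies in $H^{2d,0}(Y)$. The degree-zero component
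of the identity $F'(1)=(\iota_{\pi'}+\iota_\kappa+m_a)^d\tau'$ reads
\[
 r=\iota_{\pi'}^d\tau'.
\]
Hence $\pi'^d$ vanishes nowhere, and $\pi'$ is nondegenerate. Its inverse is a
holomorphic two-form, which is closed because $Y$ is projective, and so is
symplectic.

We now complete the square. Let $B$ be a closed $(1,1)$-form on $Y$, with class
$b$. Write locally $\iota_{\pi'}=\frac12\sum_{j,l}\pi'_{jl}\iota_j\iota_l$, with
$(\pi'_{jl})$ antisymmetric. By \eqref{eq:conjugation},
\[
 e^{-b}(\iota_{\pi'}+\iota_\kappa+m_a)e^b
   =\iota_{\pi'}+\iota_{\kappa+\kappa_b}+m_{a'},
\]
where $a'\in H^{0,2}(Y)$ and $\kappa_b$ is the class of
$\sum_{j,l}\pi'_{jl}\,(\iota_jB)\wedge\iota_l$; compare
\cite[Lemma~2.13]{Tae23}. Up to sign, $b\mapsto\kappa_b$ is the map
$H^1(Y,\Omega^1_Y)\to H^1(Y,T_Y)$ induced by the isomorphism
$\pi':\Omega^1_Y\to T_Y$. We may therefore choose $b$ with $\kappa_b=-\kappa$.
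For $G=e^{-b}F'$ we obtain $G\iota_\pi G^{-1}=\iota_{\pi'}+m_{a'}$.

Since $\iota_\pi^{d+1}=0$, we have $(\iota_{\pi'}+m_{a'})^{d+1}\tau'=0$. The two
operators commute, so the degree-two component of this equation is
$(d+1)ra'=0$. Thus $a'=0$. Moreover $b\cup\tau'=0$ by type, so $G(\tau)=\tau'$
and
\[
 G(1)=G(\iota_\pi^d\tau)=\iota_{\pi'}^d\tau'=r.
\]
This says that $F(e^{mh})=re^b$. The left side is a rational algebraic class by
(F1), so $r$ is rational and $b$ is a rational divisor class.
\end{proof}

\subsection{Cup product and algebraic correspondences}\label{subsec:product}

For a linear map $T$ between cohomology rings, let $T_0$ denote its
degree-preserving component.

\begin{prop}\label{prop:ring}
With $G$ and $r$ as in Proposition~\ref{prop:normalization}, the map
$U=r^{-1}G_0$ is an isomorphism of unital graded algebras
$H^\bullet(X,\Q)\to H^\bullet(Y,\Q)$, with inverse $r(G^{-1})_0$.
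\end{prop}
\begin{proof}
A nilpotent endomorphism $N$ of a vector space determines a unique finite
increasing filtration $W$ such that $NW_j\subset W_{j-2}$ for all $j$ and
$N^j:\operatorname{Gr}^W_j\to\operatorname{Gr}^W_{-j}$ is bijective for all
$j\geq0$ \cite[Proposition~1.6.1]{Del80}. By symplectic linear algebra,
$\iota_\pi^j:\Omega_X^{d+j}\to\Omega_X^{d-j}$ is an isomorphism of bundles. The
filtration determined by $\iota_\pi$ is thus
$W_j=\bigoplus_{p\leq d+j}H^{p,\bullet}(X)$, and likewise for $\iota_{\pi'}$ on
$Y$. By uniqueness, $G$ identifies the two filtrations. As $G$ also preserves
$p-q$, neither $G$ nor $G^{-1}$ raises the degree. It follows that $U$ is
invertible, with inverse $r(G^{-1})_0$. It is rational, and $U(1)=1$.

For multiplicativity we follow the argument of
\cite[Proposition~3.10]{Abu26b}. Let $\gamma\in H^q(X,\wedge^pT_X)$. The
operator $G\iota_\gamma G^{-1}$ lies in $\CC_Y^{p+q}$ by (F2) and
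\eqref{eq:stable}, and its component of degree $q-p$ is
$U\iota_\gamma U^{-1}$. Hence
\[
 U\iota_\gamma U^{-1}=\iota_{\gamma'}\qquad
 \text{for some }\gamma'\in H^q(Y,\wedge^pT_Y).
\]
Taking $\gamma=\bar\sigma$ and conjugating, we find $Um_\sigma U^{-1}=m_\eta$
for a holomorphic two-form $\eta$ on $Y$.

On differential forms, the derivation $[-,m_\sigma]$ kills multiplication
operators and sends $\iota_j$ to $(\iota_j\sigma)\wedge{}$. Its $p$-th power
therefore sends $\iota_\gamma$ to $p!\,m_x$, where $x\in H^{p,q}(X)$ is, up to
sign, the image of $\gamma$ under the map $\wedge^pT_X\to\Omega_X^p$ defined by
$\sigma$. This map is an isomorphism, so every $x\in H^{p,q}(X)$ arises in this
way. The same computation for $\eta$ and $\gamma'$ shows that
$Um_xU^{-1}=m_{x'}$ for some class $x'$. Evaluating at $1$ gives $x'=U(x)$, that
is, $U(x\cup y)=U(x)\cup U(y)$ for all $y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:motives}]
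Choose $Z$ with $X\times Z$ holomorphic symplectic, and classes $h$ and $h_Z$ of
ample line bundles on $X$ and $Z$. The exterior product of the kernel of $\Phi$
with $\OO_{\Delta_Z}$ defines an equivalence
$D^b(X\times Z)\to D^b(Y\times Z)$, whose inverse is built in the same way from
$\Phi^{-1}$ and whose transform is $F\otimes\id$. We apply
Proposition~\ref{prop:normalization} to it, with the ample class $h+h_Z$. It
shows that $Y\times Z$ is holomorphic symplectic, and it provides $m$, $r$ and a
class $\tilde b$ with
\[
 F(e^{mh})\otimes e^{mh_Z}=re^{\tilde b}.
\]
In degree two this gives $\tilde b=b+mh_Z$, where $b$ is a rational divisor
class on $Y$. The normalized transform of the products is therefore
$G\otimes\id$, where now $G=e^{-b}Fe^{mh}$. By Proposition~\ref{prop:ring},
restricted to the classes $x\otimes1$, the map $U=r^{-1}G_0$ is an isomorphism
of unital graded algebras $H^\bullet(X,\Q)\to H^\bullet(Y,\Q)$ with inverse
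$r(G^{-1})_0$.

By (F1), $G$ and $G^{-1}$ are induced by rational algebraic cycles. The
components of codimension $\dim X$ of these cycles induce $G_0$ and
$(G^{-1})_0$. Thus $U$ and $U^{-1}$ are realizations of morphisms of homological
motives, and in particular they respect the Hodge structures. The Betti
realization is a faithful tensor functor on homological motives. These two
morphisms are therefore inverse to each other and compatible with the units and
the products.
\end{proof}

\end{document}
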